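# A short proof that folded Reed–Muller codes are list decodable up to their distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkitesh's theorem states that multivariate $Q$-multiplicity codes, equivalently folded Reed–Muller codes, can be efficiently list decoded to within $\varepsilon$ of their distance, on any grid and in any characteristic. In $m$ variables it uses folding $O(m^2/\varepsilon^{2m})$ and places the list in a space of dimension $O(m^2/\varepsilon)$. We give a short, self-contained proof. The decoder solves two linear systems over the field of the code. Its analysis consists of a count of zeros and a comparison of leading monomials. The proof also improves the parameters: folding $12/\varepsilon^2+2m/\varepsilon$ suffices, and the dimension is at most $6/\varepsilon$ for every $m$.

## 1. Introduction

### The codes

Let $K$ be a field, let $Q\in K^\times$, and let $A\subseteq K^\times$ have size $n\ge1$. Write $X=(X_1,\dots,X_m)$ and $\mathbb N=\{0,1,\dots\}$. For $\gamma\in\mathbb Z^m$ put
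$$
Q^\gamma=(Q^{\gamma_1},\dots,Q^{\gamma_m}),\qquad Q^\gamma X=(Q^{\gamma_1}X_1,\dots,Q^{\gamma_m}X_m).
$$
Multi-indices otherwise range over $\mathbb N^m$. We write $|\gamma|=\sum_i\gamma_i$, and $\beta\le\gamma$ means $\beta_i\le\gamma_i$ for all $i$.

A *message* is a polynomial $f\in K[X]$ of total degree less than $k$, where $1\le k\le sn$. Its codeword in the *$s$-folded Reed–Muller code* has, at each position $a\in A^m$, the block
$$
\big(f(Q^\gamma a)\big)_{|\gamma|<s}.
$$
In the *$Q$-multiplicity code* the block is instead $\big((D^\gamma f)(a)\big)_{|\gamma|<s}$, where $D^\gamma=D_1^{\gamma_1}\cdots D_m^{\gamma_m}$ and
$$
D_if=\frac{f(X_1,\dots,QX_i,\dots,X_m)-f(X)}{(Q-1)X_i}.
$$
The distance between two words is the fraction of positions at which their blocks differ. Venkitesh [V] introduced both codes and observed that they differ by a change of basis in each block.

### Previous results

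The main theorem of [V], with that paper's standing assumptions on the field, is the following.

**Theorem A** ([V, Theorem 1.1]). *Let $K=\mathbb F_{q^3}$, let $Q$ generate $K^\times$, and let $A\subseteq\mathbb F_q^\times$. Fix $0<\varepsilon<\delta<1$. For a suitable $s=O(m^2/\varepsilon^{2m})$, with $q\ge s$, and for $k=\lceil(1-\delta)sn\rceil$, the $Q$-multiplicity code is efficiently list decodable up to radius $\delta-\varepsilon$. The list lies in a $K$-affine space of dimension $O(m^2/\varepsilon)$.*

For $m=1$ these are the folded Reed–Solomon codes of Guruswami and Rudra [GR]. The linear-algebraic decoder of Guruswami and Wang [GW] gives dimension $O(1/\varepsilon)$ in that case; see [KR] for a recent survey. Bhandari, Harsha, Kumar and Sudan [BHKS] decoded classical multivariate multiplicity codes on grids up to their distance, in zero or large characteristic. Their method glues partial derivatives together with auxiliary variables $Z=(Z_1,\dots,Z_m)$.

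The only earlier argument for Theorem A that I know is the one in [V], which adapts that method. It develops Taylor and product formulas for $Q$-derivatives and a bound on zeros. It then interpolates over the function field $K(Z)$, using degree bounds for linear systems over $K[Z]$. Finally, it solves a $Q$-differential equation by a recursion around a suitably chosen point, and extracts the coefficients with a hitting set.

That argument bounds the dimension by $\binom{m+r-2}{m}$, where the interpolation step needs $r+1\ge(5/\varepsilon)^m$ [V, Section 3.2]. For fixed $m$, this bound has order at least $\varepsilon^{-m^2}$. So for $m\ge2$ the argument as written does not give the stated $O(m^2/\varepsilon)$. We prove the stated bound.

### What is new

Put $R=(k-1)/(sn)$. A *received word* is a table $w(a,\gamma)\in K$, indexed by $a\in A^m$ and $|\gamma|<s$. A message $f$ *agrees with $w$ at $a$* if $f(Q^\gamma a)=w(a,\gamma)$ for all $|\gamma|<s$. It is *close* if it agrees with $w$ on at least an $R+\varepsilon$ fraction of the positions.

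**Theorem B.** *Let $0<\varepsilon<1$ and $s\ge 12/\varepsilon^2+2m/\varepsilon$. Assume that*

- **(H1)** *the elements $Q^tx$, for $x\in A$ and $0\le t<(m+1)s$, are distinct;*
- **(H2)** *the elements $1,Q,\dots,Q^{k-1}$ are distinct.*

*Given a received word, one can compute a linear space of dimension at most $6/\varepsilon$ that contains every close message. The algorithm is deterministic and uses $(sn)^{O(m)}$ operations in $K$.*

The input consists of $n^m\binom{s+m-1}{m}\ge(sn/m)^m$ field elements. The running time is therefore polynomial for fixed $m$, and polynomial with an absolute exponent when $s\ge m^2$.

Sections 2–4 prove Theorem B, and Section 5 deduces Theorem A. These sections use no outside results. They need no $Q$-Taylor or product formula, no function field, no coefficient recursion and no hitting set. We follow the two-step scheme of [GW], with two changes.

1. **We keep all solutions of the interpolation system, rather than one.** A leading-monomial argument then bounds the dimension directly. This replaces the gluing and the machinery that comes with it.
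2. **We use multipliers that already vanish to high order on the whole grid.** The usual interpolation compares two simplices, of sides about $\varepsilon s$ and $s$, and loses a factor $\varepsilon^m$. We compare two shells far from the origin, of thicknesses about $\varepsilon s$ and $s$, and lose only a factor $\varepsilon$.

## 2. Counting zeros

Put $M=(m+1)s$. For a polynomial $g$ and a point $a$, let $\operatorname{ord}_a g$ be the largest $t\le M$ such that $g(Q^\gamma a)=0$ whenever $|\gamma|<t$. We use this definition in any number of variables, with $M$ fixed.

The next lemma is the folded form of the zero bound in [V]. The induction follows Dvir, Kopparty, Saraf and Sudan [DKSS].

**Lemma 1.** *If $g$ is a nonzero polynomial in $j$ variables, then the average of $\operatorname{ord}_a g$ over $a\in A^j$ is at most $(\deg g)/n$.*

*Proof.* For $j=1$, the elements $Q^ta$ with $a\in A$ and $0\le t<\operatorname{ord}_a g$ are roots of $g$. They are distinct by (H1), so there are at most $\deg g$ of them.

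For $j>1$, regard $g$ as a polynomial in $X'=(X_2,\dots,X_j)$, of total degree $d$ in these variables. Let $c(X_1)\neq0$ be the coefficient of a monomial of degree $d$. Then $\deg c+d\le\deg g$.

Fix $a_1\in A$ and put $t=\operatorname{ord}_{a_1}c$. If $t<M$, then $c(Q^ta_1)\ne0$, so $g_1=g(Q^ta_1,X')$ is nonzero of degree $d$. By the definition of order,
$$
\operatorname{ord}_{(a_1,a')}g\le t+\operatorname{ord}_{a'}g_1 .
$$
By induction, the average of the left side over $a'\in A^{j-1}$ is at most $t+d/n$. This bound is trivial if $t=M$. Averaging over $a_1$ and applying the one-variable case to $c$ gives the bound $(\deg c+d)/n$. ∎

## 3. The decoder

Set
$$
u=ms,\qquad L=\lfloor 6/\varepsilon\rfloor,\qquad b=\lceil\varepsilon s/2\rceil .
$$
We have $L+1>6/\varepsilon$ and $b-1<\varepsilon s/2\le b$. The hypothesis on $s$ gives $L+m\le\varepsilon s/2$. Hence
$$
(L+1)\,b>3s\qquad\text{and}\qquad b-1+m<\varepsilon s-L. \tag{1}
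$$

**Multipliers.** Write each $\nu\in\mathbb N^m$ uniquely as $\nu=n\beta+\alpha$ with $0\le\alpha_i<n$. Below, $\beta$ always denotes this quotient of $\nu$. Define
$$
N_\nu(X)=X^\alpha\prod_{i=1}^m\ \prod_{t=0}^{\beta_i-1}\ \prod_{x\in A}(X_i-Q^tx).
$$
This polynomial has degree $|\nu|$, and its leading term in lexicographic order is $X^\nu$. For $a\in A^m$ and $\gamma\in\mathbb N^m$,
$$
N_\nu(Q^\gamma a)=0\quad\text{unless }\beta\le\gamma, \tag{2}
$$
because $X_i-Q^{\gamma_i}a_i$ is a factor whenever $\gamma_i<\beta_i$. We use the multipliers indexed by the shell
$$
B=\{\nu\in\mathbb N^m:\ u\le|\beta|<u+b\}.
$$

**Operators.** An array $P=(P_{\nu,\eta})$ of elements of $K$, indexed by $\nu\in B$ and $|\eta|\le L$, defines a linear operator on $K[X]$:
$$
T_Pf=\sum_{\nu\in B}N_\nu(X)\sum_{|\eta|\le L}P_{\nu,\eta}\,f(Q^{\eta-\beta}X). \tag{3}
$$

**Step 1.** Compute the space $\mathcal P$ of all arrays $P$ such that
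$$
\sum_{\nu\in B:\ \beta\le\gamma}N_\nu(Q^\gamma a)\sum_{|\eta|\le L}P_{\nu,\eta}\,w(a,\gamma-\beta+\eta)=0 \tag{4}
$$
for all $a\in A^m$ and all $\gamma$ with $u\le|\gamma|<u+s-L$. The entries of $w$ used here exist, since $\gamma-\beta+\eta\in\mathbb N^m$ and $|\gamma-\beta+\eta|\le|\gamma|-u+L<s$.

**Step 2.** Output
$$
V=\{f:\ \deg f<k,\ \ T_Pf=0\text{ for all }P\in\mathcal P\}.
$$

Both steps solve homogeneous linear systems over $K$; in Step 2 it is enough to let $P$ run through a basis of $\mathcal P$. Every coordinate of every multi-index that occurs, including the exponents in $T_Pf$, is less than $(m+2)sn\le s^2n$. So both systems can be written down and solved with $(sn)^{O(m)}$ field operations.

## 4. Analysis

Theorem B follows from the next two lemmas.

**Lemma 2.** *Every close message lies in $V$.*

*Proof.* Let $f$ agree with $w$ on a fraction $\rho\ge R+\varepsilon$ of the positions. Let $P\in\mathcal P$ and put $g=T_Pf$.

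By (2), $\operatorname{ord}_a g\ge u$ at every position $a$. If $f$ agrees with $w$ at $a$, then (2) and (3) show that the left side of (4) equals $g(Q^\gamma a)$. At such a position, therefore, $\operatorname{ord}_a g\ge u+s-L$. The average order of $g$ is thus at least
$$
u+\rho(s-L)\ \ge\ u+Rs+\varepsilon s-L .
$$
On the other hand, $|\nu|\le n(u+b-1+m)$ for $\nu\in B$, and $\deg f\le k-1=Rsn$. If $g\neq0$, then (1) gives
$$
\frac{\deg g}{n}\ \le\ u+Rs+b-1+m\ <\ u+Rs+\varepsilon s-L .
$$
This contradicts Lemma 1. Hence $g=0$. ∎

**Lemma 3.** $\dim V\le L$.

*Proof.* We first count the equations (4). Let $h(j)=\binom{j+m-1}{m-1}$ be the number of $\gamma$ with $|\gamma|=j$. This function is nondecreasing, so $|B|\ge n^m\,b\,h(u)$ and there are at most $n^m\,s\,h(u+s)$ equations. Since $u=ms$,
$$
\frac{h(u+s)}{h(u)}=\prod_{i=1}^{m-1}\Big(1+\frac{s}{u+i}\Big)\le\Big(1+\frac1m\Big)^{m-1}<3 .
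$$
By (1), *there are fewer than $(L+1)|B|$ equations.*

Suppose that $\dim V>L$. By Gaussian elimination, $V$ contains polynomials $f_0,\dots,f_L$ with distinct lexicographic leading terms $X^{e_0},\dots,X^{e_L}$. By (H2), the points $z_j=Q^{e_j}\in K^m$ are distinct.

For each $j$, choose a product of $L$ affine-linear polynomials that equals $1$ at $z_j$ and $0$ at the other $L$ points. Let $U$ be the span of these $L+1$ products. Then $\dim U=L+1$, and no nonzero element of $U$ vanishes at all the $z_j$.

Regard an array $P$ as the tuple of polynomials $P_\nu(Y)=\sum_{|\eta|\le L}P_{\nu,\eta}Y^\eta$, for $\nu\in B$. The arrays with every $P_\nu\in U$ form a space of dimension $(L+1)|B|$. By the count above, this space contains a nonzero $P\in\mathcal P$.

Let $\nu$ be lexicographically largest with $P_\nu\ne0$, and choose $j$ with $P_\nu(z_j)\neq0$. Apply (3) to $f_j$. A summand with index $\nu'$ has no monomial above $X^{\nu'+e_j}$, so only the summand with index $\nu$ contributes to $X^{\nu+e_j}$. The coefficient of this monomial in $T_Pf_j$ is therefore
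$$
\sum_{|\eta|\le L}P_{\nu,\eta}\,Q^{(\eta-\beta)\cdot e_j}=Q^{-\beta\cdot e_j}\,P_\nu(z_j)\neq0 .
$$
This contradicts $f_j\in V$. ∎

## 5. Deduction of Theorem A

**Parameters.** Take any integer $s$ with $12/\varepsilon^2+2m/\varepsilon\le s\le q$. The choice $s=\lceil14m^2/\varepsilon^{2m}\rceil$ meets the lower bound.

As $Q$ generates $\mathbb F_{q^3}^\times$, we have $Q^t\in\mathbb F_q$ only when $q^2+q+1$ divides $t$. Since $(m+1)s\le s^2\le q^2$, condition (H1) holds. Condition (H2) holds because $k\le sn<q^3-1$.

For $k=\lceil(1-\delta)sn\rceil$ we have $R<1-\delta$. So every message whose folded codeword is within distance $\delta-\varepsilon$ of $w$ is close.

**Change of basis.** Let $\mathbf 1_i$ be the $i$th unit vector. By the definition of $D_i$,
$$
D_i\big(X^{-\gamma}f(Q^\eta X)\big)=\frac{X^{-\gamma-\mathbf 1_i}}{Q-1}\Big(Q^{-\gamma_i}f(Q^{\eta+\mathbf 1_i}X)-f(Q^\eta X)\Big).
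$$
Induction gives $D^\gamma f=X^{-\gamma}\sum_{\eta\le\gamma}c_{\gamma,\eta}f(Q^\eta X)$, with constants independent of $f$ and with $c_{\gamma,\gamma}\ne0$. The displayed identity also computes these constants.

At each $a\in A^m$, the blocks of the two codes are thus related by a known invertible triangular matrix. Applying its inverse to each received block preserves agreements. Theorem B now computes a space $V$ of dimension at most $L\le6/\varepsilon$ that contains the list.

**Writing out the list.** We use the pruning argument of Kopparty, Ron-Zewi, Saraf and Wootters [KRSW]. Say that a sequence of $L$ positions *isolates* $f$ if $f$ is the only element of $V$ that agrees with $w$ at all of them. Given a sequence, one linear system finds the message it isolates, if there is one.

Fix a close $f$ and draw $L$ positions independently and uniformly. Let $V_j$ consist of the elements of $V$ whose blocks vanish at the first $j$ positions, with $V_0=V$. By Lemma 1, a nonzero message has zero blocks on at most an $R$ fraction of the positions. So, given the earlier draws, with probability at least $\varepsilon$ both of the following hold:

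- $f$ agrees with $w$ at the $j$th position;
- either $V_{j-1}=0$ or $\dim V_j<\dim V_{j-1}$.

Hence the sequence isolates $f$ with probability at least $\varepsilon^L$. A sequence isolates at most one message, so the list has size at most $\varepsilon^{-L}$.

To find the list, try all $(n^m)^L$ sequences and keep the isolated messages within distance $\delta-\varepsilon$. For constant $\varepsilon$ this takes deterministic polynomial time. Alternatively, $O(\varepsilon^{-2L})$ random sequences find the whole list with probability at least $0.99$. This proves Theorem A. ∎
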